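\documentclass{amsart}
\usepackage{amssymb,mathtools}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\N}{\mathfrak{N}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Mat}{\mathrm{M}}
\newcommand{\As}{\mathrm{As}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\ran}{r_{\mathrm{an}}}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title{Quintic growth of the analytic rank: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E$ be a modular elliptic curve over a totally real field $F$, and let $G_5(E_{/F};X)$ count the quintic extensions $K/F$ with relative discriminant of norm at most $X$ and $\ran(E/K)>\ran(E/F)$. Fornea proved that $G_5(E_{/F};X)\asymp X$ if the conductor of $E$ is odd and $E$ has multiplicative reduction at some prime. We give a short proof, which only requires that the conductor is not a square. The Galois embedding problem at the center of the original argument is replaced by Tate's lifting theorem and a computation with $2\times2$ matrices.
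\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The Mordell--Weil rank of an elliptic curve $E_{/F}$ cannot drop in a finite extension $K/F$. According to Birch and Swinnerton-Dyer, the same should be true of the analytic rank $\ran(E/K)=\ord_{s=1}L(E/K,s)$, so a change of sign in the functional equation should force it to grow. To make this reasoning unconditional one has to continue $L(E/K,s)/L(E/F,s)$ to $s=1$ and exclude a pole there. For a typical quintic extension the Galois group is not solvable, and cyclic base change does not apply.

Fornea \cite{For} overcame this difficulty for a positive proportion of the quintic extensions of a totally real field. He deduced that $G_5(E_{/F};X)\asymp X$ for modular curves of odd conductor with a prime of multiplicative reduction. We reprove his parity theorem (Theorem \ref{parity}) and this estimate (Corollary \ref{main}). The argument allows any conductor that is not a square, and shows that the ratio of $L$-functions is entire.

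The heart of the matter is to relate the $4$-dimensional Artin representation $\sigma_K$ of an $S_5$-quintic extension to the tensor induction $\As(\varrho)$ of a $2$-dimensional representation over the quadratic resolvent. In \cite[\S\S2--4]{For} one finds $\varrho$ with controlled ramification such that $\sigma_K\cong\As(\varrho)$. This takes a non-central embedding problem, which is solved by Poitou--Tate duality. Over $\Q$, the weaker relation $\sigma_K\cong\As(\varrho)\otimes\chi$, with $\chi$ a character, was found by Calegari \cite{Cal}. He deduced the automorphy of $\sigma_K$ under conditions at $\infty$ and $5$, and Khare, La Rosa and Wiese \cite{KLW} give a version with no condition at $5$. These proofs go through the isomorphism $S_5\cong\PGL_2(\mathbb{F}_5)$, central extensions of this group, and its character table. Lemke Oliver and Thorne \cite[\S3]{LOT} point out that automorphy of $\sigma_K$ makes the ratio a Rankin--Selberg $L$-function. Root numbers of such twists were computed by Rohrlich \cite{Roh} and V.~Dokchitser \cite{Dok}.

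\subsubsection*{Strategy of the proof}
We keep Fornea's plan: weight one forms provide the analytic continuation, and local conditions on $K$ force the sign $-1$. Like Calegari, we allow a twist and use the Asai transfer to $\GL_4$. The sign is then read off from $\sigma_K$, so nothing has to be known about $\chi$ or about the ramification of $\varrho$.

Our contribution is a direct construction of $\varrho$. A transposition acts on the standard representation of $S_5$ as a reflection, and so does $x\mapsto x^t$ on the quadratic space $(\Mat_2(\C),\det)$. Once these two reflections are identified, even permutations act by $x\mapsto axb^t$, and the relation $\sigma_K\cong\As(\varrho)\otimes\chi$ is visible for \emph{any} lift $\varrho$ of the projective representation $a$. No central extension has to be identified, and no character has to be computed. The underlying geometry is that of the two rulings of Klein's quadric \cite{Kle}. The idea of combining it with Tate's theorem is taken from Ramakrishnan \cite[\S3]{Ram}, who obtains twisted tensor inductions as one case of a classification of solvable representations of $\mathrm{GO}(4)$-type.

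\section{On orthogonal tensor inductions}

Let $M/F$ be a quadratic extension of number fields and $\theta\in G_F\setminus G_M$. We identify $\C^2\otimes\C^2$ with $\Mat_2(\C)$ by $u\otimes v\mapsto uv^t$.

\begin{definition}\label{asai}
The tensor induction of $\varrho:G_M\to\GL_2(\C)$ is the representation $\As(\varrho)$ of $G_F$ on $\Mat_2(\C)$ given by
\[
\As(\varrho)(h)\,x=\varrho(h)\,x\,\varrho(\theta^{-1}h\theta)^t\quad(h\in G_M),
\qquad
\As(\varrho)(\theta)\,x=\varrho(\theta^2)\,x^t.
\]
Up to isomorphism it does not depend on $\theta$, and its restriction to $G_M$ is $\varrho\otimes\varrho^\theta$.
\end{definition}

We use Tate's classical theorem: for a number field $M$, every continuous homomorphism $G_M\to\PGL_n(\C)$ lifts to a continuous homomorphism $G_M\to\GL_n(\C)$ \cite[\S6, Theorem 4 and its corollary]{Ser}.

\begin{proposition}\label{key}
Let $\sigma:G_F\to\mathrm{O}_4(\C)$ be an Artin representation whose image contains a reflection $\sigma(\theta)$, and let $M/F$ be the quadratic extension cut out by $\det\sigma$. There are an Artin representation $\varrho:G_M\to\GL_2(\C)$ and a finite order character $\chi$ of $G_F$ such that
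\[
\sigma\cong\As(\varrho)\otimes\chi.
\]
Moreover, $\det\varrho(c)=-1$ for every involution $c\in G_M$ with $\sigma(c)\neq\pm1$.
\end{proposition}

\begin{proof}
Both $\sigma(\theta)$ and the isometry $x\mapsto x^t$ of $(\Mat_2(\C),\det)$ have eigenspaces of dimensions $3$ and $1$ for the eigenvalues $1$ and $-1$. These eigenspaces are orthogonal to each other, hence non-degenerate, and non-degenerate complex quadratic spaces of equal dimension are isometric. So we may assume that $\sigma$ acts on $(\Mat_2(\C),\det)$ with
\[
\sigma(\theta)\,x=x^t.
\]
The homomorphism $\SL_2(\C)\times\SL_2(\C)\to\SO(\Mat_2(\C),\det)$ sending $(a,b)$ to $x\mapsto axb^t$ has kernel $\pm(1,1)$. It is onto, as both groups are connected of dimension $6$. Thus for $h\in G_M$ we can write
\[
\sigma(h)\,x=a_h\,x\,b_h^t,
\]
and $h\mapsto a_h$ defines a continuous homomorphism $G_M\to\PGL_2(\C)$. Let $\varrho$ be any lift provided by Tate's theorem.

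We have $\sigma(\theta^{-1}h\theta)\,x=(a_hx^tb_h^t)^t=b_h\,x\,a_h^t$, so $\varrho(\theta^{-1}h\theta)$ is a scalar multiple of $b_h$. Also $\sigma(\theta^2)=1$, so $\varrho(\theta^2)$ is scalar. By Definition \ref{asai}, the operators $\sigma(\gamma)$ and $\As(\varrho)(\gamma)$ are therefore proportional for $\gamma\in G_M$ and for $\gamma=\theta$, hence for all $\gamma\in G_F$. Both are homomorphisms with finite image, so their ratio $\chi$ is a character of finite order.

Finally, let $c\in G_M$ be an involution with $\det\varrho(c)=1$. Then $\varrho(c)=\pm1$, and we may take $a_c=1$. Now $\sigma(c)^2=1$ gives $b_c^2=1$ in $\SL_2(\C)$, whence $b_c=\pm1$ and $\sigma(c)=\pm1$.
\end{proof}

\section{On quintic Artin representations}

From now on $F$ is totally real. For a quintic extension $K/F$, the group $G_F$ permutes the five $F$-embeddings of $K$ in $\overline{F}$. Let $\sigma_K$ be the resulting representation on $\{z\in\C^5:\sum z_i=0\}$. It preserves the non-degenerate form $\sum z_i^2$, and $\mathrm{Ind}_K^F1=1\oplus\sigma_K$.

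\begin{definition}
We call $K/F$ \emph{admissible} if its Galois closure has group $S_5$ and $K\otimes_FF_v\cong\R\times\C\times\C$ for every real place $v$. We then write $\eta=\det\sigma_K$ for the sign character, and $M/F$ for the quadratic extension that it cuts out.
\end{definition}

The condition at infinity says that every complex conjugation acts as a double transposition. Equivalently, the Galois closure is totally complex and $M$ is totally real, which is the hypothesis of \cite{For}.

Say that an Artin representation is \emph{cuspidal automorphic} if there is a cuspidal automorphic representation of $\GL_n$ that matches it at every place under the local Langlands correspondence. We need two results about a totally real quadratic extension $M/F$.
\begin{enumerate}
\item[(A)] An irreducible Artin representation $\varrho:G_M\to\GL_2(\C)$ with $\det\varrho(c)=-1$ for all complex conjugations $c$ is cuspidal automorphic. This is the theorem of Pilloni and Stroh \cite[Th\'eor\`eme 0.3]{PS}. Matching at almost all places implies matching at all places by \cite[Theorem A]{MR}.
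\item[(B)] Let $\pi$ be a cuspidal automorphic representation of $\GL_2(\A_M)$. The representation $\As(\pi)$ of $\GL_4(\A_F)$, whose parameter at each place is obtained from those of $\pi$ by tensor induction, is automorphic (\cite[Theorem D(a)]{Ram}, \cite[Theorem 6.7]{Kri}). It is cuspidal if $\pi$ is not dihedral and its Galois conjugate is not a twist of $\pi$ by a character \cite[Theorem D(b)]{Ram}.
\end{enumerate}
The two normalizations of $\As(\pi)$ in the literature differ by a quadratic twist, so (B) holds for both.

\begin{corollary}\label{auto}
If $K/F$ is admissible, then $\sigma_K$ is cuspidal automorphic.
\end{corollary}

\begin{proof}
A transposition acts as a reflection, and a double transposition does not act as a scalar. So Proposition \ref{key} gives $\sigma_K\cong\As(\varrho)\otimes\chi$ with $\varrho$ totally odd. The restriction of $\sigma_K$ to $G_M$ is a twist of $\varrho\otimes\varrho^\theta$. It has image $A_5$, and it is irreducible because $A_5$ is doubly transitive. Hence $\varrho$ is irreducible and has non-solvable image, so it is not dihedral. Furthermore $\varrho^\theta$ is not a twist of $\varrho$, since $\varrho\otimes\varrho$ is reducible. If $\pi_\varrho$ is given by (A), then $\As(\pi_\varrho)\otimes\chi$ is cuspidal by (B), and it matches $\sigma_K$ at every place.
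\end{proof}

\section{Parity and growth of the analytic rank}

Let $E_{/F}$ be a modular elliptic curve of conductor $\N$. Thus there is a cuspidal automorphic representation $\pi_E$ of $\GL_2(\A_F)$ whose parameter $\varphi_v$ at each place $v$ is the one attached to $E_{/F_v}$, normalized so that $\det\varphi_v=1$ (see \cite{Ski} for the compatibility at bad places). At a finite place the conductor exponent $a(\varphi_v)$ equals $\ord_v\N$. At a real place $\varphi_v$ is induced from the character $z/|z|$ of $\C^\times$, so $\varphi_v\otimes\mathrm{sgn}\cong\varphi_v$ and $L(s,\varphi_v)=\Gamma_\C(s+\frac12)$. We recall two standard facts.
\begin{enumerate}
\item[(C)] For unitary cuspidal representations $\pi$ of $\GL_2(\A_F)$ and $\Pi$ of $\GL_4(\A_F)$, the completed Rankin--Selberg $L$-function is entire and satisfies
\[
\Lambda(s,\pi\times\Pi)=\varepsilon(s,\pi\times\Pi)\,\Lambda(1-s,\pi^\vee\times\Pi^\vee)
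\]
\cite{JPSS,CPS}. Its local $L$- and $\varepsilon$-factors are those of the tensor products of the local parameters \cite{HT}.
\item[(D)] The local root number $\varepsilon(\tau)=\varepsilon(\frac12,\tau,\psi_v)$ of a parameter $\tau$ is multiplicative in direct sums. It is independent of the additive character $\psi_v$ if $\det\tau=1$, and $\varepsilon(\tau)^2=\det\tau(-1)$ if $\tau$ is self-dual. If $v$ is finite with uniformizer $\varpi_v$, $\psi_v$ has conductor exponent zero and $\mu$ is unramified, then
\[
\varepsilon(\tau\otimes\mu)=\varepsilon(\tau)^{\dim\mu}\,\det\mu(\varpi_v)^{a(\tau)}.
\]
See \cite[\S\S3.4, 4.1]{Tat}.
\end{enumerate}

\begin{theorem}\label{parity}
Let $E_{/F}$ be a modular elliptic curve of conductor $\N$, and let $K/F$ be admissible. Then $L(E/K,s)/L(E/F,s)$ extends to an entire function. If $K/F$ is unramified at the primes dividing $\N$, its order of vanishing $r$ at $s=1$ satisfies
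\[
(-1)^r=\left(\frac{M/F}{\N}\right)=\prod_{v\mid\N}\eta_v(\varpi_v)^{\ord_v\N}.
\]
\end{theorem}

\begin{proof}
Let $\Pi$ correspond to $\sigma=\sigma_K$ as in Corollary \ref{auto}, and put $\Lambda(s)=\Lambda(s,\pi_E\times\Pi)$. Since $\mathrm{Ind}_K^F1=1\oplus\sigma$, and $\varphi_v\otimes\sigma_v\cong\varphi_v^{\oplus4}$ at the real places,
\[
\Lambda(s-\tfrac12)=\Gamma_\C(s)^{4[F:\Q]}\cdot\frac{L(E/K,s)}{L(E/F,s)}.
\]
By (C) the ratio is entire, and $r$ is the order of $\Lambda$ at $\frac12$. Each $\varphi_v\otimes\sigma_v$ is self-dual, so the functional equation relates $\Lambda(s)$ to $\Lambda(1-s)$ and gives
\[
(-1)^r=\prod_v\varepsilon(\varphi_v\otimes\sigma_v).
\]
As $\det(\varphi_v\otimes\sigma_v)=\eta_v^2=1$, we may compute each factor with any $\psi_v$. By (D) we have $\varepsilon(\varphi_v)^2=1$, and
\[
\varepsilon(\varphi_v\otimes\sigma_v)=
\begin{cases}
\varepsilon(\varphi_v)^4=1&\text{if $v\mid\infty$},\\
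\eta_v(\varpi_v)^{\ord_v\N}&\text{if $v\mid\N$, as $\sigma_v$ is unramified},\\
\varepsilon(\sigma_v)^2=\eta_v(-1)&\text{otherwise, as $\varphi_v$ is unramified}.
\end{cases}
\]
In the first two cases $\eta_v(-1)=1$, because $M$ is totally real and unramified at $\N$. The claim now follows from the product formula $\prod_v\eta_v(-1)=1$.
\end{proof}

If $\N=\N^+\N^-$ and the primes dividing $\N^+$ split in $M$, the sign equals $\big(\frac{M/F}{\N^-}\big)$. So Theorem \ref{parity} contains \cite[Theorem 5.2]{For}.

\begin{remark}
The twist by $\chi$ is also harmless for the twisted triple product used in \cite{For}. The representation $\As(\varrho)$ scales the quadratic form $\det$ by $\det\varrho\circ V$, where $V$ is the transfer, so $\chi^2\cdot(\det\varrho\circ V)=1$. This is the condition on central characters required there, for the pair $(\pi_\varrho,\pi_E\otimes\chi)$. We pass to $\GL_4$ because it supplies the local factors at all places at once.
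\end{remark}

It remains to count fields. We use the theorem of Bhargava, Shankar and Wang \cite[Theorems 1 and 2]{BSW}.
\begin{enumerate}
\item[(E)] Let $S$ be a finite, possibly empty, set of places of $F$, and for $v\in S$ let $A_v$ be an \'etale $F_v$-algebra of degree $5$. The number of $S_5$-quintic extensions $K/F$ with relative discriminant of norm at most $X$, and with $K\otimes_FF_v\cong A_v$ for all $v\in S$, is asymptotic to $cX$ for some $c>0$.
\end{enumerate}

\begin{corollary}\label{main}
Let $E_{/F}$ be a modular elliptic curve whose conductor $\N$ is not the square of an ideal, for instance one with a prime of multiplicative reduction. Then $G_5(E_{/F};X)\asymp X$ as $X\to+\infty$.
\end{corollary}

\begin{proof}
Choose a prime $\p$ with $\ord_\p\N$ odd, and let $F_\p'$ be the unramified quadratic extension of $F_\p$. Apply (E) with
\[
A_v=\R\times\C\times\C\quad(v\mid\infty),\qquad A_\p=F_\p^3\times F_\p',\qquad A_v=F_v^5\quad(v\mid\N,\ v\neq\p).
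\]
We obtain $\gg X$ admissible extensions $K/F$ unramified at $\N$. For each of them, Frobenius is a transposition at $\p$ and is trivial at the other primes dividing $\N$, so $\big(\frac{M/F}{\N}\big)=-1$. By Theorem \ref{parity}, the difference $\ran(E/K)-\ran(E/F)$ is non-negative and odd, hence positive. Thus $G_5(E_{/F};X)\gg X$. In the other direction, $G_5(E_{/F};X)$ is at most the total number of quintic extensions in the given range, which is $\ll X$ by \cite{BSW} (see Remark \ref{upper}).
\end{proof}

\begin{remark}\label{upper}
The upper bound does not involve $E$, and we quote it exactly as \cite{For} does. Note that \cite[Theorem 1]{BSW} is worded for $S_5$-quintic extensions. For $F=\Q$ the count of all quintic fields is \cite[Theorem 1]{Bha}. For general $F$ we follow \cite{For} in taking the bound of \cite{BSW} to include the smaller Galois groups, and we give no separate proof for those. The lower bound does not depend on this point, and neither does the two-sided estimate for $S_5$-quintic extensions.
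\end{remark}

\end{document}
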